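\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingc}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Conventions}

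\begin{document}

\title{Bloch's conjecture for involutions of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperk\"ahler variety with $b_2\ge 5$, of arbitrary deformation type, whose dimension is divisible by $4$. Let $\iota$ be an involution of $X$ fixing a non--zero isotropic divisor class. We prove that $\iota$ acts on $0$--cycles in the way predicted by Bloch and Beilinson: trivially if $\iota$ is symplectic, and by $(-1)^i$ on the $i$--th piece if $\iota$ is anti--symplectic. In the second case, the fixed locus is a constant cycle subvariety. In the other dimensions the same holds, except possibly for one conjugacy class of actions on the base of the associated Lagrangian fibration.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hyperk\"ahler variety of dimension $2n$, with symplectic form $\sigma$. Every holomorphic form on $X$ is a multiple of a power of $\sigma$. Following Beauville \cite{Bea2}, one expects the group of $0$--cycles with rational coefficients to split as
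\[ A^{2n}(X)=\bigoplus_{i=0}^n A^{2n}_{(2i)}(X)\ ,\]
where the $i$--th piece is governed by $\sigma^i$. For involutions, this suggests the following case of the generalized Bloch conjecture. Its anti--symplectic half is the statement on $0$--cycles in \cite[Conjecture 1.1]{Lat}.

\begin{conjecture}\label{conj}
Let $\iota\in\aut(X)$ be an involution, and write $\iota^\ast\sigma=\epsilon\,\sigma$ with $\epsilon=\pm1$. Then $\iota$ acts on $A^{2n}_{(2i)}(X)$ as multiplication by $\epsilon^i$.
\end{conjecture}

For symplectic involutions of $K3$ surfaces this is a theorem of Voisin \cite{V1}, extended to all finite orders by Huybrechts \cite{Huy}. Laterveer \cite{Lat} treats the piece $i=1$ for a $19$--dimensional family of double EPW cubes, and Laterveer--Vial \cite{LV} study double EPW sextics. The most general results I know of are \cite{LYZ}, \cite{CLZZ} for $K3^{[n]}$ type and \cite{CLZ} for generalized Kummer type. They rest on moduli spaces of twisted sheaves on surfaces. In all of these works, the deformation type of $X$ is known and a geometric model of $X$ is used.

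The purpose of this note is to prove cases of conjecture \ref{conj} without knowing the deformation type. The only structure used is a Lagrangian fibration. The pieces $A^{2n}_{(2i)}(X)$ are then defined by Beauville's decomposition on the fibres (subsection \ref{ssdec}).

\begin{nonumbering}[=theorem \ref{main}]
Let $X$ be a hyperk\"ahler variety of dimension $2n\ge4$ with $b_2(X)\ge5$, and let $\pi\colon X\to\PP^n$ be a Lagrangian fibration. Let $g\in\aut(X)$ be of finite order, with $g^\ast\sigma=\epsilon\,\sigma$ and $\epsilon=\pm1$. Assume that $g$ preserves $\pi$, and fixes pointwise a linear subspace of $\PP^n$ of dimension at least $n/2$. Then
\[ g_\ast=\epsilon^i\ide\colon\ \ \ A^{2n}_{(2i)}(X)\ \to\ A^{2n}(X)\ \ \ \hbox{for all } i\ .\]
\end{nonumbering}

For an involution and even $n$, the linear subspace always exists. Moreover, the SYZ conjecture has recently been proven \cite{EM}, \cite{OAI1}, and the base of a Lagrangian fibration is a projective space \cite{OAI2}. The hypothesis thus becomes purely numerical:

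\begin{nonumberingc}[=corollaries \ref{invol} and \ref{fixed}]
Let $X$ be a hyperk\"ahler variety with $b_2(X)\ge 5$, of dimension divisible by $4$. Let $\iota$ be an involution fixing a non--zero isotropic class in $\ns(X)$. (Such a class exists as soon as $\ns(X)^\iota$ has rank at least $5$.) Then conjecture \ref{conj} holds for $\iota$. If $\iota$ is anti--symplectic, all its fixed points are rationally equivalent in $X$.
\end{nonumberingc}

The proof has two steps. The first is a hard Lefschetz type result (theorem \ref{hard}), obtained by projecting the base from a general point. It writes the class of a point of $X$ as a polynomial in a cycle of codimension $2$. Formulae of this shape go back to Shen--Vial \cite{SV}, and are conjectured in general by Voisin \cite[Conjecture 2.16]{V2}; see also \cite{MZ}, \cite{Via}, \cite{MV}. This step reduces the problem to the piece $A^{2n}_{(2)}(X)$, and shows that this piece is supported over \emph{every} curve in $\PP^n$.

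The second step consists in choosing a good curve. Over the fixed subspace, the unwanted part of $A^{2n}_{(2)}(X)$ is parametrized by a family of abelian varieties. This family has a small Hodge bundle, so its total space is uniruled. Its rational curves produce a curve in the base over which the unwanted part is finite--dimensional, and Roitman's theorem finishes the proof. The idea of playing a Prym variety of small dimension against Roitman's theorem is taken from \cite{V1}.

These results fall short of conjecture \ref{conj} in two ways. They need an invariant isotropic class, and so they say nothing about a very general double EPW cube. Also, for odd $n$ they miss the involutions that fix two subspaces of $\PP^n$ of equal dimension (remark \ref{balanced}). For $K3^{[n]}$ type and Kummer type they overlap with \cite{LYZ}, \cite{CLZZ}, \cite{CLZ}; what is gained is an argument valid for every deformation type.

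\vskip0.4cm

\begin{convention}
Varieties are over $\C$. A \emph{hyperk\"ahler variety} is a projective irreducible holomorphic symplectic manifold, and ``isotropic'' refers to the Beauville--Bogomolov form. {\bf Chow groups $A^i(-)$, $A_i(-)$ and singular cohomology have rational coefficients.} A correspondence and its action on $0$--cycles are often denoted by the same letter. For $L\in A^\ast(X\times X)$ and $x\in X$, we write $L_x:=L_\ast[x]$. Subscripts denote base change.

We use two standard facts without further comment. If a family of cycles over a smooth connected base is rationally trivial at a very general point, it is so at every point (``specialization'', \cite[Lemma 3.2]{V3}). On a smooth projective variety, a $0$--cycle can be moved off a countable union of nowhere dense closed subsets.
\end{convention}

\section{Preliminaries}

\subsection{Lagrangian fibrations}

Throughout, $X$ is a hyperk\"ahler variety of dimension $2n\ge4$, and
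\[ \pi\colon\ X\ \to\ B=\PP^n \]
is a Lagrangian fibration. We write $f:=\pi^\ast c_1(\OO(1))$. The open set over which $\pi$ is smooth is denoted $U\subset B$, and $V:=R^1\pi_\ast\QQ\vert_U$. Here is what we need from the general theory.

\begin{theorem}\label{facts} \
\begin{enumerate}
\item[(i)] (Matsushita \cite{Mat1}, cf.\ \cite{HM}) The morphism $\pi$ is flat, and $R^i\pi_\ast\OO_X\cong\Omega^i_B$. In particular, these sheaves commute with base change.
\item[(ii)] (Matsushita \cite{Mat2}) The fibration extends to the small deformations of the pair $(X,f)$.
\item[(iii)] (Voisin, Bakker; see \cite{Bak}) The real variation of Hodge structure $V_\RR$ is irreducible. Its period map is either constant or generically finite.
\item[(iv)] (Donagi--Markman \cite{DM}) For $s\in U$, identify $T_sB$ with $H^{1,0}(X_s)$ by means of $\sigma$. The derivative of the period map, $c(u,v,w)=\langle\nabla_uv,w\rangle$, is then symmetric in $u,v,w$.
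\item[(v)] (Kamenova--Verbitsky \cite{KV}) There are no multiple fibres in codimension $1$.
\item[(vi)] (Hwang--Oguiso \cite[Theorem 1.3 and Proposition 2.2]{HO}) Let $t$ be a general point of a component $D$ of the discriminant divisor, and assume $X_t$ is reduced. The normalization of each component of $X_t$ is a $\PP^1$--bundle over a complex torus. Let $z_1,\ldots,z_{n-1}$ be functions near $t$ restricting to coordinates on $D$. Their Hamiltonian vector fields $v_1,\ldots,v_{n-1}$ commute, are tangent to the fibres, and are independent at every point of $X_t$. Each connected component of the singular locus of $X_t$ is an orbit of these fields, and is a complex torus of dimension $n-1$.
\end{enumerate}
\end{theorem}

\subsection{Roitman's theorem}

\begin{definition}
A subgroup of $A_0(X)$ is \emph{finite--dimensional} if it is contained in a set $\{\Gamma_\ast[w]\ \vert\ w\in W\}$, where $W$ is smooth projective and $\Gamma$ is a correspondence from $W$ to $X$.
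\end{definition}

A finite sum of finite--dimensional subgroups is finite--dimensional. The basic example is the image of a homomorphism $G\to A_0(X)$ induced by a correspondence, where $G$ is a connected commutative algebraic group. Such an image is a $\QQ$--subspace, because $G$ is divisible.

\begin{theorem}[Roitman, Voisin \cite{V1}]\label{roit}
Let $M$ be smooth projective, and let $\Gamma$ be a correspondence from $M$ to $X$. If $\Gamma_\ast A_0(M)_{alg}\subset A_0(X)$ is finite--dimensional, then $\Gamma_\ast\colon A_0(M)_{alg}\to A_0(X)$ factors through $\alb(M)\otimes\QQ$.
\end{theorem}

(In \cite{V1} the coefficients are integral and $M$ is connected. The proof is the same with rational coefficients, and it can be applied to each component of $M$.)

\subsection{The decomposition of $0$--cycles}\label{ssdec}

Fix an ample line bundle $\theta$ on $X$, and set $d:=\deg(f^n\theta^n)$. Let $x\in X_U$, and let $j\colon F\hookrightarrow X$ be the fibre through $x$. Let $\tau_x$ be the reflection $y\mapsto 2x-y$ of $F$, and put
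\[ \mu(x):=\tau_x^\ast(\theta\vert_F)-\theta\vert_F\ \in\pic^0(F)\ ,\qquad P_x:=\tfrac12\,\mu(x)\ \in A^1(F)\ .\]
This defines a finite \'etale surjective morphism $\mu\colon X_U\to\mathcal A:=\pic^0(X_U/U)$.

The class $\theta\vert_F+P_x$ is symmetric with respect to the origin $x$. Its $n$--th power is therefore $d[x]$ in $A_0(F)$ \cite{Bea1}. Hence in $A_0(X)$ we have
\begin{equation}\label{pieces}
[x]=\sum_{i=0}^n\,[x]_i\ ,\qquad [x]_i:=c_i\,\theta^{n-i}\cdot j_\ast(P_x^i)\ ,\qquad c_i:=\frac1d\binom ni\ .
\end{equation}
These cycles vary algebraically with $x$. So there are correspondences $\Pi_i\in A^{2n}(X\times X)$ such that $\Pi_i[x]=[x]_i$ for all $x\in X_U$.

For $m\ge1$, choose $x_m\in F$ with $\mu(x_m)=m\,\mu(x)$. Then $[x_m]_i=m^i[x]_i$. Inverting a Vandermonde matrix, we find rational numbers $r_{im}$ with
\begin{equation}\label{vand}
[x]_i=\sum_{m=1}^{n+1}r_{im}[x_m]\ ,\qquad \sum_{m=1}^{n+1} r_{im}\,m^k=\delta_{ik}\quad(0\le k\le n)\ .
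\end{equation}
It follows that the $\Pi_i$ act on $A_0(X)$ as orthogonal idempotents whose sum is the identity.

\begin{definition}
We set $A^{2n}_{(2i)}(X):=\Pi_i\,A_0(X)$.
\end{definition}

The piece $A^{2n}_{(0)}(X)$ is spanned by $o_X:=f^n\theta^n/d$, a class studied by Lin \cite{Lin}. Whenever an automorphism $g$ of finite order preserving $\pi$ is given, \emph{we take $\theta$ to be $g$--invariant}. Then $g_\ast[x]_i=[gx]_i$, and so $g_\ast$ commutes with the $\Pi_i$.

We will also use the map
\[ \lambda\colon\ \mathcal A\ \to\ A_0(X)\ ,\qquad \lambda(a):=c_1\,\theta^{n-1}\cdot j_\ast(a)\ .\]
It is a homomorphism on each fibre. It satisfies $\lambda(\mu(x))=2[x]_1$, and hence is induced by a correspondence.

\section{Hard Lefschetz}

\begin{theorem}\label{hard}
Assume $b_2(X)\ge5$. There exists $L\in A^2(X\times X)$ with the following properties.
\begin{enumerate}
\item[(i)] $L_\ast=L_\ast\circ\Pi_1$ on $A_0(X)$.
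\item[(ii)] $L_x^i\cdot f^{n-i}=j_\ast(P_x^i)$ for all $x\in X_U$ and all $0\le i\le n$.
\end{enumerate}
In particular, for all $x\in X$ we have
\begin{equation}\label{poly}
\Pi_i[x]=c_i\,L_x^i\cdot(f\theta)^{n-i}\ .
\end{equation}
\end{theorem}

Formula (\ref{poly}) follows from (ii) and (\ref{pieces}) by specialization. We construct $L$ first for the fibrations singled out in the next definition, and then reach all the others by deformation.

\subsection{Simple fibrations}

\begin{definition}
The fibration $\pi$ is \emph{simple} if its period map is generically finite and its very general fibre is a simple abelian variety.
\end{definition}

\begin{proposition}\label{simple}
Assume that $X$ has Picard number $2$, and that the only Hodge endomorphisms of the transcendental part $H^2_{tr}(X)$ are the scalars. Then $\pi$ is simple.
\end{proposition}

\begin{proof}
Let $D$ be a component of the discriminant, and let $T$ be the local monodromy of $V$ around a general point $t\in D$. The conjugates of these elements generate the monodromy group, as $B$ is simply connected. We first show that
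\begin{equation}\label{mono}
-1\ \hbox{is not an eigenvalue of } T\ ,\qquad \rk(T-1)\le2\ .
\end{equation}

A prime component $D'$ of $\pi^{-1}(D)$ is trivial on the general fibre. Since $\ns(X)_\QQ$ is spanned by $f$ and $\theta$, the class of $D'$ is proportional to $f$. Thus a multiple of $D'$ is the pullback of a divisor of $B$, and $D'=\pi^{-1}(D)$ as sets. By theorem \ref{facts}(v), the fibre $X_t$ is reduced, and so theorem \ref{facts}(vi) applies.

Let $\Delta$ be the disc through $t$ on which $z_1,\ldots,z_{n-1}$ are constant. By means of the flows of the $v_k$, the map $X_\Delta\to\Delta$ is locally the product of $\C^{n-1}$ with a function of two variables defining a reduced plane curve. The dualizing sheaf of $X_t$ is trivial. Hence the conductor has degree $2$ on the rulings of the normalization. The components of the conductor are tori, so they meet the rulings. It follows that the conductor of each of our plane curves has exponent at most $2$ on every branch.

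The only singularities with this property are the node, the cusp, the tacnode and the ordinary triple point. The eigenvalues of their Milnor monodromy have order $1$, $3$, $4$ or $6$. Every eigenvalue of $T$ occurs in a stalk of the nearby cycles, and this gives the first half of (\ref{mono}).

Let $\Sigma$ be a connected component of the singular locus of $X_t$. Contracting the $v_k$ with $c_1(\theta)$ gives classes in $H^1(X_t,\OO)$ which restrict to a basis of $H^1(\Sigma,\OO)$. So $\pic^0(X_t)\to\pic^0(\Sigma)$ is onto, and $b_1(X_t)\ge2n-2$. The group $H^1(X_t)=H^1(X_\Delta)$ injects into the $T$--invariants of $V$. This gives the second half of (\ref{mono}).

Suppose the period map is constant. Then the monodromy is finite, and $V^{1,0}$ is a local system, which is irreducible by theorem \ref{facts}(iii). Some $T$ is non--trivial, since $n\ge2$. By (\ref{mono}), it has exactly one eigenvalue $\neq1$ on $V^{1,0}$, and this eigenvalue is not real. Thus $V^{1,0}\not\cong V^{0,1}$. The endomorphisms of the local system $V$ therefore form an imaginary quadratic field, and they preserve the Hodge decomposition. This field acts on the Hodge structure $W_2H^1(U,V)$. By the Leray spectral sequence, $W_2H^1(U,V)$ is the sum of $H^2_{tr}(X)$ and a Hodge structure of type $(1,1)$. So the field acts on $H^2_{tr}(X)$, contrary to our assumption. By theorem \ref{facts}(iii), the period map is generically finite.

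Let $s\in U$ be very general. The monodromy permutes the isotypic components of the Hodge structure $V_s$. Suppose that $T$ cyclically permutes $k\ge2$ of them, each of dimension $b\ge2$. On their sum, $T-1$ has rank at least $(k-1)b$. So $k=b=2$ by (\ref{mono}), and $1$ is an eigenvalue of $T$ on this sum. As $T$ exchanges the two summands, $-1$ is an eigenvalue too, which is impossible. Hence the monodromy preserves each isotypic component, and by irreducibility there is only one.

On a finite \'etale cover of $U$, we can now write $V$ as an orthogonal sum $V_1\oplus\cdots\oplus V_k$ of isomorphic variations with simple very general fibre. The cubic $c(u,v,w)$ vanishes when $v$ and $w$ lie in different summands. By symmetry, it vanishes unless all three arguments lie in the same summand. Suppose $k\ge2$, and let $u\in V_i^{1,0}$. Then each $V_{i'}$ with $i'\neq i$ has derivative zero in the direction $u$, and so has $V_i\cong V_{i'}$. This means $c=0$, a contradiction. Therefore $k=1$.
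\end{proof}

\subsection{Lines through a point}\label{sslines}

In this subsection $\pi$ is simple, $s\in U$ is very general, and $F:=X_s$.

\begin{lemma}\label{lines} \
\begin{enumerate}
\item[(i)] For every line $\ell\ni s$, we have $H^0(\ell\cap U,V)=0$.
\item[(ii)] For a general line $\ell\ni s$, the variety $X_\ell$ is smooth with $H^1(X_\ell,\OO)=0$, and $H^2(X_\ell)$ is spanned by $H^2(X)$ and divisor classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the theorem of the fixed part, the invariants form a constant Hodge substructure of $V\vert_{\ell\cap U}$. Since $F$ is simple, this substructure is zero or everything. The period map is an immersion at $s$, which rules out the second option.

(ii) Smoothness is Bertini's theorem. We have $\Omega^1_B\vert_\ell=\OO(-2)\oplus\OO(-1)^{n-1}$. By theorem \ref{facts}(i), it follows that $H^1(X_\ell,\OO)=0$, and that the restriction map
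\[ H^2(X,\OO)=H^1(B,\Omega^1_B)\ \to\ H^1(\ell,\Omega^1_B\vert_\ell)=H^2(X_\ell,\OO) \]
is an isomorphism. A Hodge complement of the image of $H^2(X)$ in $H^2(X_\ell)$ is thus of type $(1,1)$, and hence algebraic.
\end{proof}

Let $Q\cong\PP^{n-1}$ be the space of lines through $s$, with hyperplane class $h$. Let $\beta\colon\wt X\to X$ be the blow--up of $F$, and let $e\colon E=F\times Q\hookrightarrow\wt X$ be the exceptional divisor. We have $E\vert_E=-h$. The projection
\[ q\colon\ \wt X\ \to\ Q \]
is flat with fibres $X_\ell$, and it is smooth on $\beta^{-1}(X_U)$.

Choose a finite extension of $\C(Q)$ over which generators of the Picard group of the geometric generic fibre of $q$ are defined. Let $Z\to Q$ be the normalization of $Q$ in this extension, and let $Z'\to Z$ be a resolution. Let $Y$ be a resolution of $Z'\times_Q\wt X$ that leaves the smooth locus unchanged, and let $p\colon Y\to\wt X$ be the projection. Then $p^{-1}(E)=F\times Z'$. A line bundle $M$ on $Y$ defines a morphism
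\[ \varphi_M\colon\ Z'\ \to\ \pic(F)\ ,\qquad z\mapsto M\vert_{F\times z}\ .\]

\begin{proposition}\label{moving}
Every $\varphi_M$ factors through $Z$, and some $\varphi_M$ is not constant.
\end{proposition}

\begin{proof}
Let $C$ be a smooth projective curve mapping to the fibre of $Z'$ over a point $\ell\in Q$. If $\varphi_M$ is not constant on $C$, then $c_1(M)$ has a non--zero K\"unneth component in $H^1(F)\otimes H^1(C)$. This component comes from $H^1(X_{\ell\cap U})\otimes H^1(C)$, which contradicts lemma \ref{lines}(i). As $Z$ is normal, the first statement follows.

Now let $C\subset Z'$ be a general complete intersection curve (or $C=Z'$ if $n=2$). Then $Y_C$ is smooth and contains the divisor $F\times C$. Take a non--zero $\alpha\in H^1(F)$, and let $\xi\in H^3(Y_C)$ be the Gysin image of $\alpha\otimes1\in H^1(F\times C)$. We have
\begin{equation}\label{self}
\xi\vert_{F\times C}=-\alpha\otimes h\vert_C\ \neq0\ .
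\end{equation}

The restriction of $\xi$ to a general fibre $X_\ell$ is zero. Indeed, the Gysin map $H^1(F)\to H^3(X_\ell)$ is dual to the restriction $H^{2n-1}(X_\ell)\to H^{2n-1}(F)$. The latter lands in the monodromy invariants, and these vanish by lemma \ref{lines}(i) and hard Lefschetz.

By lemma \ref{lines}(ii), the image of $H^2(X)\oplus\ns(Y)_\QQ$ in $H^2(Y_C)$ contains a Hodge substructure $H$ mapping isomorphically to $H^2(X_\ell)$. Let $C^0\subset C$ be a small affine open. The Leray spectral sequence shows that cup product identifies $H^1(C^0)\otimes H$ with the kernel of $H^3(Y_{C^0})\to H^3(X_\ell)$. The class $\xi$ has weight $3$, so its restriction to $Y_{C^0}$ lies in $H^1(C)\otimes H$. By \cite[8.2.8]{De}, we can write
\[ \xi=\sum_k u_k\cup\gamma_k+\xi'\ ,\qquad u_k\in H^1(C)\ ,\ \ \gamma_k\in H\ ,\]
where $\xi'$ is a sum of Gysin images of degree $1$ classes on desingularized components of fibres of $Y_C\to C$.

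In each fibre, exactly one component meets $F\times C$. It does so transversally along $F$, and it contains $X_{\ell\cap U}$ for the corresponding line $\ell$. Lemma \ref{lines}(i) thus gives $\xi'\vert_{F\times C}=0$. In view of (\ref{self}), some $\gamma_k$ has a non--zero component in $H^1(F)\otimes H^1(C)$. Classes coming from $X$ have no such component. So some line bundle $M$ on $Y$ has one, and then $\varphi_M$ is not constant.
\end{proof}

\begin{definition}
Let $\NN\subset A^2(\wt X)$ be the subspace of classes $N$ with the following property: every finite set of scheme--theoretic points of $Q$ has an open neighbourhood $Q^0$ such that $N$ vanishes on $q^{-1}(Q^0)$.
\end{definition}

\begin{lemma}\label{exist}
For every $a\in\pic^0(F)\otimes\QQ$, there exists $N\in\NN$ with $N\vert_E=a\cdot h$.
\end{lemma}

\begin{proof}
Choose $M$ such that $\varphi:=\varphi_M\colon Z\to\pic(F)$ is not constant. Let $F'$ be the component of $\pic(F)$ containing its image. For $b\in\pic^0(F')$, put
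\[ N_b:=p_\ast(\varphi^\ast b\cdot M)\ \ \in A^2(\wt X)\ .\]
As $Z\to Q$ is finite, the line bundle $\varphi^\ast b$ is trivial over a neighbourhood of any finite subset of $Q$. So $N_b\in\NN$.

The restriction $N_b\vert_E$ is the push--forward of $\varphi^\ast b\cdot M\vert_{F\times Z'}$. Write it as $n_0+n_1h+n_2h^2$ with $n_k\in A^{2-k}(F)$, the last term being absent when $n=2$. We have $n_0=0$ because $N_b\in\NN$, and $n_2=0$ because $b$ is algebraically trivial. The class $n_1$ is the sum in $\pic(F)$ of the $0$--cycle $b\cdot\varphi_\ast(h^{n-2})$.

Since $h$ is ample on $Z$, the class $\varphi_\ast(h^{n-2})$ is a non--zero effective $1$--cycle. It generates $F'$, because $F$ is simple. Hence $b\mapsto n_1$ is an isogeny $\pic^0(F')\to\pic^0(F)$.
\end{proof}

\begin{lemma}\label{power}
Let $a\in A^1(F)$, and let $N\in\NN$ satisfy $N\vert_E=a\cdot h$. Then
\[ (\beta_\ast N)^i\cdot f^{n-i}=j_\ast(a^i)\ \ \ \hbox{for } 1\le i\le n\ .\]
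\end{lemma}

\begin{proof}
By the definition of $\NN$ and induction on $k$, the class $N^k\cdot h^{n-i}$ is supported over a closed subset of $Q$ of dimension at most $i-1-k$. Therefore
\[ N^i\cdot h^{n-i}=0\ .\]
The class $N+e_\ast a$ restricts to zero on $E$. By the blow--up formula it is a pullback from $X$, and so it equals $\beta^\ast R$ with $R:=\beta_\ast N$. Moreover $\beta^\ast R\cdot e_\ast a=0$. This gives
\[ N^i=\beta^\ast R^i+(-e_\ast a)^i=\beta^\ast R^i-e_\ast(a^i\cdot h^{i-1})\ .\]
Multiply by $h^{n-i}$ and push forward to $X$. Since $\beta_\ast(h^{n-i})=f^{n-i}$, the result is $0=R^i\cdot f^{n-i}-j_\ast(a^i)$.
\end{proof}

\subsection{Proof of theorem \ref{hard}}

Assume first that $\pi$ is simple. Let $k\subset\C$ be a countable algebraically closed field of definition for $(X,\pi,\theta)$. Let $x\in X$ be very general, hence generic over $k$, and put $K:=k(x)$ and $s:=\pi(x)$.

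The objects $Z$, $Y$, $M$ of subsection \ref{sslines} can be taken over $\bar K$, because the Picard group of $X_\ell$ is discrete. So for $a=P_x$, the class $N$ of lemma \ref{exist} is defined over $\bar K$. Its Galois conjugates have the same two properties. Replacing $N$ by their average, we may assume it is defined over $K$. Then $\beta_\ast N=L^0_x$ for some $L^0\in A^2(X\times X)$ defined over $k$.

All $k$--generic points are conjugate under $\aut(\C/k)$. Hence for every $k$--generic point $x'\in F$, we have $L^0_{x'}=\beta_\ast N'$ with $N'\in\NN$ and $N'\vert_E=P_{x'}\cdot h$. This applies to the points $x_m$ of (\ref{vand}). Now put
\[ L:=L^0\circ\Pi_1\ .\]
Property (i) is clear. By (\ref{vand}), we have $L_x=\sum_m r_{1m}L^0_{x_m}=\beta_\ast N''$, where $N''\in\NN$ and
\[ N''\vert_E=\sum_m r_{1m}\,m\,P_x\cdot h=P_x\cdot h\ .\]
Lemma \ref{power} gives (ii) at the point $x$, the case $i=0$ being trivial. By specialization, (ii) holds on all of $X_U$.

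Now let $\pi$ be arbitrary. By theorem \ref{facts}(ii), the fibration extends to the small deformations of $(X,f,\theta)$. The orthogonal complement of $f$ and $\theta$ in $H^2(X)$ has rank at least $3$. By local Torelli, a very general deformation therefore satisfies the hypotheses of proposition \ref{simple}, and its fibration is simple.

Embed these deformations in a product $\PP^N\times\PP^n$, and choose a curve in the Hilbert scheme joining $X$ to a simple one. This gives a smooth projective family of polarized Lagrangian fibrations over a smooth connected curve, which contains $X$ and whose very general member is simple. The cycle $L$ exists on the geometric generic fibre. After a finite base change, it extends over the family. The identities $L_x=L_\ast[x]_1$ and (ii) hold at a very general point $x$ of the total space. By specialization, they hold for all $x\in X_U$. \qed

\begin{remark}
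The decomposition of subsection \ref{ssdec} is related to holomorphic forms in the expected way. Indeed, $L_x=L_\ast[x]_1$ is homologically trivial. So the only K\"unneth component of $L$ with first factor in $H^{\ast,0}(X)$ is a multiple of $\sigma\otimes\bar\sigma$. By (\ref{poly}), the correspondence $\Pi_i$ then kills $\sigma^k$ for $k\neq i$, and so it fixes $\sigma^i$.
\end{remark}

\section{Main result}

\begin{theorem}\label{main}
Let $X$ be a hyperk\"ahler variety of dimension $2n\ge4$ with $b_2(X)\ge5$, and let $\pi\colon X\to B=\PP^n$ be a Lagrangian fibration. Let $g\in\aut(X)$ be of finite order, with $g^\ast\sigma=\epsilon\,\sigma$ and $\epsilon=\pm1$. Assume that $g$ preserves $\pi$, and fixes pointwise a linear subspace $B'\subset B$ of dimension $a\ge n/2$. Then
\[ g_\ast=\epsilon^i\ide\colon\ \ \ A^{2n}_{(2i)}(X)\ \to\ A^{2n}(X)\ \ \ \hbox{for all } i\ .\]
\end{theorem}

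We write
\[ \gamma:=\ide-\epsilon\, g_\ast\ ,\qquad \Phi:=\gamma\circ\Pi_1\ .\]
The main task is to prove that $\Phi$ vanishes on $A_0(X)$. The subspace $B'$ may well be contained in the discriminant, and so we begin with two lemmas about arbitrary fibres.

\subsection{Singular fibres}

\begin{lemma}\label{neron}
For every $t\in B$, the subgroup $\Pi_1A_0(X_t)\subset A_0(X)$ is finite--dimensional.
\end{lemma}

\begin{proof}
Choose a line $\ell\ni t$ meeting $U$, and let $G\to\ell$ be the N\'eron model of $\mathcal A_{\ell\cap U}$ \cite{BLR}. The correspondence inducing $\lambda$ extends to $G$. By specialization on $G\times_\ell G$, the resulting map $\lambda\colon G_t\to A_0(X)$ is a homomorphism. Its image equals that of the identity component of $G_t$. So this image is a finite--dimensional subgroup and a $\QQ$--subspace. We will show that it contains $\Pi_1[y]$ for every $y\in X_t$.

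Let $R$ be the henselization of $\OO_{\ell,t}$. By flatness, there are a finite extension of discrete valuation rings $R\subset R'$ and a point $\wt y\in X_\ell(R')$ specializing to $y$. This extension is totally ramified and Galois, say of degree $m$. The sum of the conjugates of $\mu(\wt y)$ is defined over the fraction field of $R$, and so it extends to a section $\tau\in G(R)$. Over the fraction field of $R'$, the cycle $\lambda(\tau)$ is twice the sum of the conjugates of $\Pi_1[\wt y]$. All conjugates of $\wt y$ specialize to $y$. Hence $\lambda(\tau(t))=2m\,\Pi_1[y]$.
\end{proof}

\begin{lemma}\label{picard}
Let $t\in B$, and let $W\to X_t$ be a surjective morphism, with $W$ smooth projective of pure dimension $n$. Let $H$ be ample on $W$, and let $J$ be the image of $\pic^0(X_t)\to\pic^0(W)$. Then
\[ \Pi_1\bigl(A_0(W)_{alg}\bigr)=\bigl\{\Pi_1(M\cdot H^{n-1})\ \vert\ M\in J\bigr\}\ .\]
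(Here, cycles on $W$ are pushed forward to $X$.)
\end{lemma}

\begin{proof}
By lemma \ref{neron} and theorem \ref{roit}, the map $\Pi_1\colon A_0(W)_{alg}\to A_0(X)$ factors through $\alb(W)\otimes\QQ$. Let $W_1$ be a resolution of $W\times_{X_t}W$, and let $I$ be the image of the difference of the two maps $\alb(W_1)\to\alb(W)$. The two maps $W_1\to X$ coincide, so $\Pi_1$ kills $I$.

By \cite[8.2.5]{De}, the subspace $H^1(\alb(W)/I)\subset H^1(W)$ is the image of $H^1(X_t)$. By the exponential sequence, this image is also $H_1(J)$. It is a Hodge substructure, so the form $\int\alpha\cup\alpha'\cup H^{n-1}$ is non--degenerate on it. This says that $M\mapsto M\cdot H^{n-1}$ is an isogeny $J\to\alb(W)/I$.
\end{proof}

\subsection{A uniruled family of abelian varieties}

Let $W$ be a $g$--equivariant projective resolution of $\pi^{-1}(B')_{red}$, and let $H$ be a $g$--invariant ample class on $W$. By flatness, all components of $W$ dominate $B'$. Over a small enough dense open $U'\subset B'$, the morphism $W\to B'$ is smooth, and the groups
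\[ J_t:=\hbox{Im}\bigl(\pic^0(X_t)\to\pic^0(W_t)\bigr) \]
form an abelian scheme $J\to U'$. Since $g$ fixes $B'$ pointwise, it acts on each $J_t$. We define
\[ J^-:=\gamma(J)\ ,\qquad \psi\colon J^-\to A_0(X)\ ,\quad \psi(M):=\Pi_1(M\cdot H^{n-1})\ .\]
The map $\psi$ is a homomorphism on each fibre. It is induced by a correspondence, because some power of a Poincar\'e bundle exists after shrinking $U'$. As $g_\ast$ commutes with $\Pi_1$, lemma \ref{picard} gives
\begin{equation}\label{fibre}
\Phi\bigl(A_0(W_t)_{alg}\bigr)=\psi(J^-_t)\ \ \ \hbox{for all } t\in U'\ .
\end{equation}
Let $\varpi\colon\bar J\to B'$ be a smooth projective model of $J^-$ that agrees with $J^-$ over $U'$.

\begin{proposition}\label{uniruled}
The variety $\bar J$ is uniruled.
\end{proposition}

\begin{proof}
Let $r$ be the relative dimension of $J^-$. We may assume $r\ge1$. Let $\ell\subset B'$ be a very general line, and let $G\to\ell$ be the N\'eron model of $J^-_{\ell\cap U'}$. We claim that
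\begin{equation}\label{degree}
\deg\lie(G)\ \ge\ -a\ .
\end{equation}

By theorem \ref{facts}(i), the Picard functor of $X_\ell\to\ell$ is an algebraic space with Lie algebra $R^1\pi_\ast\OO_X\vert_\ell$ \cite[8.3 and 8.4]{BLR}. Its fibres are smooth of constant dimension $n$, and the base is reduced. So the union $\mathcal P$ of the identity components is smooth over $\ell$. By the N\'eron mapping property, the composition $\mathcal P\to J\xrightarrow{\gamma}J^-$ over $\ell\cap U'$ extends to a homomorphism $\mathcal P\to G$. We obtain a generically surjective map of vector bundles
\[ R^1\pi_\ast\OO_X\vert_\ell\ \to\ \lie(G)\ ,\]
which vanishes on the kernel of $\gamma$.

The bundle $R^1\pi_\ast\OO_X\cong\Omega^1_B$ carries two actions of $g$: the one coming from $X$, and the natural action on differential forms. They differ by a scalar, since $\Omega^1_B$ is a simple bundle. On $H^2(X,\OO)=H^1(B,\Omega_B^1)$, the first action is $\epsilon$ and the second is trivial. Hence $\epsilon g_\ast$ is the natural action on $\Omega^1_B$.

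An invariant linear complement of $B'$ gives an equivariant splitting
\[ \Omega^1_B\vert_{B'}=\Omega^1_{B'}\oplus\OO(-1)^{n-a}\ ,\]
and $\gamma$ kills the first summand. So there is a generically surjective map $\OO_\ell(-1)^{n-a}\to\lie(G)$. It follows that $r\le n-a$ and $\deg\lie(G)\ge-r$. Since $n-a\le a$, this proves (\ref{degree}).

The variety $\bar J_\ell$ is smooth. Translation--invariant volume forms give a formula
\[ K_{\bar J_\ell/\ell}=\varpi^\ast\det\lie(G)^\vee+R\ ,\]
where the divisor $R$ is supported on fibres. We observe that every fibre has a component that does not occur in $R$. To see this, note that the smooth locus of $\bar J_\ell\to\ell$ maps birationally to $G$. This map is onto: a point of $G$ lies on a section over the henselian local ring, and this section extends to $\bar J_\ell$, where it runs through the smooth locus. So in each fibre, some component dominates a component of the corresponding fibre of $G$. At its generic point the birational map is an isomorphism, and its coefficient in $R$ is zero.

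Let $\mathcal F$ be the class of a fibre. By adjunction and (\ref{degree}),
\[ K_{\bar J}\vert_{\bar J_\ell}\equiv R-\kappa\,\mathcal F\ ,\qquad \kappa=a+1+\deg\lie(G)\ \ge1\ .\]
Suppose $K_{\bar J}$ is pseudo--effective. Then so is its restriction to a very general complete intersection surface $S\subset\bar J_\ell$ (with $S=\bar J_\ell$ if $r=1$). The fibres of $S\to\ell$ are connected, and the support of $R\vert_S$ contains none of them. By Zariski's lemma, the components $R_k$ of this support have a negative definite intersection matrix.

Given an ample class $H_S$ on $S$, we can thus find $b_k\ge0$ such that $D:=H_S+\sum b_kR_k$ is orthogonal to all $R_k$. This class is nef, and
\[ D\cdot K_{\bar J}\vert_S=-\kappa\,H_S\cdot\mathcal F\vert_S<0\ .\]
This is a contradiction. So $K_{\bar J}$ is not pseudo--effective, and $\bar J$ is uniruled by \cite{BDPP}.
\end{proof}

\begin{lemma}\label{curve}
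There exist an irreducible curve $C\subset B'$ meeting $U'$ and a point $t_0\in U'$ such that
\[ \psi(J^-_t)\ \subset\ \psi(J^-_{t_0}) \]
for all but countably many $t\in C$.
\end{lemma}

\begin{proof}
For very general $y\in\bar J$, let $M_y$ be the fibre through $y$ of the maximal rationally connected fibration \cite[IV.5]{Ko}. It is rationally connected, and it contains every rational curve that meets it. The correspondence inducing $\psi$ extends to $\bar J$, so $\psi$ is constant on $M_y\cap J^-$. By proposition \ref{uniruled}, $M_y$ has positive dimension. Abelian varieties contain no rational curves, and so
\[ B_y:=\varpi(M_y) \]
has positive dimension too.

Multiplication by $m\ge1$ on $J^-$ sends $M_y$ to a rationally connected variety of the same dimension passing through $my$. This variety must be $M_{my}$. Hence $B_{my}=B_y$. The assignment $y\mapsto B_y$ is a rational map from $\bar J$ to the Hilbert scheme of $B'$, and the multiples of a very general $y$ are Zariski dense in its fibre. It follows that this rational map factors through $\varpi$. We write $B_y=B(\varpi(y))$.

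Call $y\in J^-$ \emph{good} if it avoids a fixed countable union of proper closed subsets, outside of which all of the above holds. Choose a good point $y_0$, and put $t_0:=\varpi(y_0)$. A very general point of $M_{y_0}$ is good. So for very general $t\in B(t_0)$, the fibre $J^-_t$ contains good points, and $B(t)=B(t_0)\ni t_0$.

For such a $t$ and for every good $y\in J_t^-$, the variety $M_y$ therefore meets $J^-_{t_0}$. Thus $\psi(y)\in\psi(J^-_{t_0})$. The good points of $J_t^-$ form the complement of a countable union of proper closed subsets, so they generate $J^-_t$ as a group. We conclude that $\psi(J_t^-)\subset\psi(J^-_{t_0})$. For $C$ we can take any curve in $B(t_0)$ through a very general point.
\end{proof}

\subsection{Proof of theorem \ref{main}}

Let $C$ and $t_0$ be as in lemma \ref{curve}, and let $C^0$ be the smooth locus of $C\cap U'$. Let $S$ be a smooth projective compactification of $W_{C^0}$, possibly disconnected, to which the morphism to $X$ extends.

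By flatness, $S$ maps onto $\pi^{-1}(C)$. So the class $f^{n-1}=\pi^\ast[C]/\deg C$ is a linear combination of the images of the components of $S$. For $z\in A_0(X)_{alg}$, formula (\ref{poly}) reads
\[ \Pi_1z=c_1\,L_\ast(z)\cdot\theta^{n-1}\cdot f^{n-1}\ .\]
By the projection formula, $\Pi_1z$ is the image of an algebraically trivial $0$--cycle on $S$. Since $\Phi=\Phi\circ\Pi_1$, this shows that
\[ \Phi\bigl(A_0(X)_{alg}\bigr)\ \subset\ \Phi\bigl(A_0(S)_{alg}\bigr)\ .\]

In each component of $S$, choose a general smooth connected complete intersection curve. Let $C'$ be the union of these curves. It meets every connected component of $W_t$, for all $t\in C^0$. Any cycle in $A_0(S)_{alg}$ can be moved so as to lie over points $t\in C^0$ at which the inclusion of lemma \ref{curve} holds. It is then the sum of an element of $A_0(C')_{alg}$ and of elements of $A_0(W_t)_{alg}$ for such points $t$. Using (\ref{fibre}), we obtain
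\[ \Phi\bigl(A_0(X)_{alg}\bigr)\ \subset\ \Phi\bigl(A_0(C')_{alg}\bigr)+\psi(J^-_{t_0})\ .\]
The right--hand side is finite--dimensional. As $\alb(X)=0$, theorem \ref{roit} implies that $\Phi$ kills $A_0(X)_{alg}$. It also kills $o_X$, which has degree $1$. Hence $\Phi=0$ on $A_0(X)$. In other words,
\[ [gx]_1=\epsilon\,[x]_1\ \ \ \hbox{for all } x\in X_U\ .\]

Theorem \ref{hard}(i) now gives $L_{gx}=\epsilon L_x$. Applying (\ref{poly}) once more, we find
\[ g_\ast[x]_i=[gx]_i=c_i\,L_{gx}^i\cdot(f\theta)^{n-i}=\epsilon^i\,[x]_i\ .\]
The classes $[x]_i$ span $A^{2n}_{(2i)}(X)$, so the theorem is proven. \qed

\begin{remark}\label{balanced}
An involution of $\PP^n$ lifts to a linear involution of $\C^{n+1}$. Its larger eigenspace gives a fixed subspace of dimension at least $n/2$, unless the two eigenspaces have the same dimension. Let us call this exceptional case \emph{balanced}; it requires $n$ to be odd. In the balanced case, the proof of proposition \ref{uniruled} only yields $\kappa\ge0$, and I do not know how to conclude.
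\end{remark}

\section{Some corollaries}

The first two corollaries are the only statements that use \cite{EM}, \cite{OAI1}, \cite{OAI2}. According to these papers, a non--zero nef isotropic class on a hyperk\"ahler variety is semi--ample, and the resulting Lagrangian fibration has base $\PP^n$.

\begin{corollary}\label{invol}
Let $X$ be a hyperk\"ahler variety of dimension $2n\ge4$ with $b_2(X)\ge5$. Let $\iota\in\aut(X)$ be an involution fixing a non--zero isotropic class $v\in\ns(X)$. Then there is a birational hyperk\"ahler model $X'$ on which $\iota$ is biregular and preserves a Lagrangian fibration $X'\to\PP^n$. Decompose $A_0(X)=A_0(X')$ using this fibration. If $n$ is even, or more generally if the action on $\PP^n$ is not balanced, the following holds.
\begin{enumerate}
\item[(i)] If $\iota$ is symplectic, it acts as the identity on $A_0(X)$.
\item[(ii)] If $\iota$ is anti--symplectic, it acts as $(-1)^i$ on $A^{2n}_{(2i)}(X)$. In particular,
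\[ A_0(X/\iota)\cong\bigoplus_i A^{2n}_{(4i)}(X)\ .\]
\end{enumerate}
A class $v$ as above exists whenever $\ns(X)^\iota$ has rank at least $5$.
\end{corollary}

\begin{proof}
The last sentence is Meyer's theorem, since $\ns(X)^\iota$ is hyperbolic. In view of theorem \ref{main} and remark \ref{balanced}, it only remains to construct $X'$.

We may assume that $v$ lies in the closure of the positive cone. The reflections in prime exceptional divisors generate a group normalized by $\iota^\ast$, and the closed movable cone is a fundamental chamber for this group \cite[Section 6]{Mar}. The orbit of $v$ meets this chamber: take an element of the orbit whose product with a fixed ample class is minimal. As for any reflection group, the orbit meets the closed chamber only once. This element is therefore $\iota$--invariant, and we may assume that it is $v$.

Let $\theta_0$ be an invariant ample class. The walls that divide the movable cone into ample cones of birational models are defined by classes of bounded square \cite{AV}. So the segment from $\theta_0$ to $v$ crosses only finitely many of them \cite{MY}, and it is contained in none. Hence there is a model $X'$ on which $v+\delta\theta_0$ is ample for all small $\delta>0$. On $X'$, the involution fixes an ample class, and so it is biregular. The invariant class $v$ is nef on $X'$, and it defines the required fibration.
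\end{proof}

\begin{corollary}\label{fixed}
In case (ii) of corollary \ref{invol}, all fixed points of $\iota$ have the same class in $A_0(X)$, and this class spans $A^{2n}_{(0)}(X)$. Thus the fixed locus, if non--empty, is a constant cycle Lagrangian subvariety.
\end{corollary}

\begin{proof}
Let $x\in X$ be a fixed point. Passing to a common resolution, we see that $[x]$ corresponds to the class of a point $x'\in X'$. This class is $\iota$--invariant, so $\Pi_1[x']=-\Pi_1[x']=0$. Theorem \ref{hard}(i) gives $L_{x'}=0$, and then (\ref{poly}) gives $[x']=o_{X'}$.
\end{proof}

The main theorem of \cite{Lat} also contains a statement in codimension $2$, formulated with a projector. Its analogue holds here in every even codimension. Let $A^{2i}_{(2i)}(X)\subset A^{2i}(X)$ be the span of the classes $L_x^i$, and define
\[ p_i\colon\ A^{2i}(X)\ \to\ A^{2i}_{(2i)}(X)\ ,\qquad p_i(z):=c_i\,(L^i)_\ast\bigl(z\cdot(f\theta)^{n-i}\bigr)\ .\]

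\begin{corollary}
Let $X$ and $g$ be as in theorem \ref{main}. Then $p_i$ is a projector onto $A^{2i}_{(2i)}(X)$, the map
\[ \cdot\,(f\theta)^{n-i}\colon\ \ \ A^{2i}_{(2i)}(X)\ \to\ A^{2n}_{(2i)}(X) \]
is an isomorphism, and $p_i\circ g_\ast=\epsilon^i\ide$ on $A^{2i}_{(2i)}(X)$.
\end{corollary}

\begin{proof}
Theorem \ref{hard}(i) gives $L_{x_m}=mL_x$. By (\ref{vand}), it follows that $(L^i)_\ast[x]_i=L_x^i$. Together with (\ref{poly}), this shows that $c_i(L^i)_\ast$ is inverse to multiplication by $(f\theta)^{n-i}$. This proves the first two statements. Since $f$ and $\theta$ are $g$--invariant, theorem \ref{main} then gives
\[ p_i(g_\ast L_x^i)=(L^i)_\ast\,g_\ast[x]_i=\epsilon^iL_x^i\ .\qedhere\]
\end{proof}

\end{document}
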